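\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\ent}{entry}
\DeclareMathOperator{\ex}{exit}

\title{Halfplane Range Searching Meets Rectifier Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{halfplane range searching}, we store $m$ partial sums of the weights of $n$ points in the plane, so that the total weight in any halfplane can be assembled from few of them. If the weights are integers under addition, about $n/\sqrt m$ sums per query are necessary and sufficient. If addition is \emph{idempotent}, as it is for maximum or disjunction, the best known lower bound is about $n^{2/3}/m^{1/3}$. It has been matched for uniformly random points, but the worst-case upper bound has remained $n/\sqrt m$. We close this gap for all point sets whose coordinates are integers with $n^{o(1)}$ bits. For $n$ points in a $U\times U$ grid and $n\le m\le n^2$, we show that $O(m)$ stored sums suffice to answer every query with $(\lg U)^{O(1)}\,n^{2/3}/m^{1/3}$ additions. This is optimal up to the factor $(\lg U)^{O(1)}$. In particular, the query exponent for linear space drops from $1/2$ to $1/3$. The proof treats a data structure as a rectifier network. We introduce auxiliary vertices for bicliques and then give up strictness by identifying auxiliary vertices along concave chains.
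\end{abstract}

\section{Introduction}

Range searching is one of the few areas of data structures in which polynomial lower bounds are known to be tight. The setting for these bounds is the \emph{semigroup arithmetic model}~\cite{Fredman,Yao}, which counts the partial sums that are stored and the additions that a query performs. For triangular ranges in the plane the picture has long been complete: with $m$ stored sums, the query cost is $n/\sqrt m$ up to logarithmic factors, by results of Chazelle~\cite{Chazelle} and Matou\v{s}ek~\cite{Matousek}.

Halfplanes are simpler than triangles, yet less well understood. In their article ``How Hard Is Half-Space Range Searching?'', Br\"onnimann, Chazelle, and Pach~\cite{BCP} proved a lower bound that falls polynomially short of the one for simplices. Arya, Mount, and Xia~\cite{AMX} later found that the algebra of the weights matters. For semigroups such as $(\mathbb N,+)$, they proved that halfplanes are as hard as triangles. For idempotent semigroups, they obtained the weaker bound $\widetilde\Omega(n^{2/3}/m^{1/3})$. Da Fonseca and Mount~\cite{FM} had shown that this cost is achievable when the points are uniformly distributed. Their construction stores sums over large round sets, in the spirit of~\cite{AMM}, and needs few points to lie close to a query line. For worst-case inputs, we know of no improvement on the bound for triangles. This leaves the following question:
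\begin{quote}
\emph{With linear space and idempotent weights, is the worst-case cost of a halfplane query $n^{1/3}$, $n^{1/2}$, or something in between?}
\end{quote}

The question has a parallel in the work of Przybocki, Subercaseaux, and Heule~\cite{PSH} on SAT preprocessing. They showed that the formulas reachable by Bounded Variable Addition correspond to \emph{strict} rectifier networks, in which each implication is witnessed by a single walk, and that these networks are exactly the ones built by repeatedly replacing a biclique with an auxiliary vertex. They also singled out strictness as a restriction worth removing. In range searching, the same restriction is what separates ordinary addition from idempotent addition. We show how to profit from removing it for halfplanes.

\subsection*{Our Results}

Our main result answers the question for integer inputs.

\begin{theorem}[Informal]\label{thm:informal-upper}
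For any $n$ points with $b$-bit integer coordinates and any $n\le m\le n^2$, halfplane queries over an idempotent semigroup can be answered with $O(m)$ stored sums and $b^{O(1)}\,n^{2/3}/m^{1/3}$ additions per query.
\end{theorem}

\noindent
No assumption is made about how the points are distributed. For $b=O(\lg n)$ and $m=n$, the query cost is $\widetilde O(n^{1/3})$, and the exponent remains $1/3$ as long as $b=n^{o(1)}$.\footnote{We write $\lg$ for the binary logarithm. The notations $\widetilde O$ and $\widetilde\Omega$ hide powers of $\lg n$.} The exponents match the lower bound of~\cite{AMX}. To confirm that the match takes place within our class of inputs, we include a short proof of that bound for points on a small grid.

\begin{theorem}[Informal]\label{thm:informal-lower}
For $n\le m\le n^2$, some set of $n$ points with $O(\lg n)$-bit coordinates requires $\Omega(n^{2/3}/m^{1/3})$ summands per query when $m$ sums are stored.
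\end{theorem}

\noindent
Table~\ref{tab:bounds} summarizes the situation. We do not settle the problem for arbitrary real coordinates or in higher dimensions; see Section~\ref{sec:discussion}.

\begin{table}[ht]
\centering
\caption{Cost of a halfplane query with $O(m)$ stored sums and $O(\lg n)$-bit coordinates}
\label{tab:bounds}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
 & \textbf{Lower bound} & \textbf{Upper bound}\\ \midrule
$(\mathbb N,+)$, worst case & $\widetilde\Omega(n/m^{1/2})$ \cite{AMX} & $\widetilde O(n/m^{1/2})$ \cite{Matousek}\\
Idempotent, random points & $\widetilde\Omega(n^{2/3}/m^{1/3})$ \cite{AMX} & $\widetilde O(n^{2/3}/m^{1/3})$ \cite{FM}\\
Idempotent, worst case (previously) & $\widetilde\Omega(n^{2/3}/m^{1/3})$ \cite{AMX} & $\widetilde O(n/m^{1/2})$ \cite{Matousek}\\
Idempotent, worst case (here) & $\Omega(n^{2/3}/m^{1/3})$ (Thm.~\ref{thm:lower}) & $\widetilde O(n^{2/3}/m^{1/3})$ (Thm.~\ref{thm:upper})\\
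\bottomrule
\end{tabular}
\end{table}

\subparagraph*{Techniques.} We first cover the pairs (point, halfplane containing it) by bicliques, each confined to a thin parallelogram. An adaptation of Sz\'ekely's proof of the Szemer\'edi--Trotter theorem~\cite{Szekely} shows that a typical query needs about $n^{1/3}$ of them. This uses about $n^{4/3}$ auxiliary vertices, which is no better than the known trade-off. The gain comes from a second step. We define a partial order on the bicliques such that all auxiliary vertices in a chain can be identified, and we prove that its antichains have near-linear size. The inspiration for this order is the decomposition of line arrangements into concave chains~\cite{AACS,Dey}.

\subparagraph*{Proofs.} The main text contains the construction and its analysis. Three lemmas are proved in full in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Terminology}

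A \emph{line} is an affine function $h\colon\mathbb R\to\mathbb R$, identified with its graph. For a point $p=(x_p,y_p)$, the \emph{gap} of $p$ under $h$ is $h(x_p)-y_p$, and $p$ is \emph{below} $h$ if this gap is positive. Throughout, $P$ is a set of $n$ points, and a \emph{range} is a nonempty intersection of $P$ with a halfplane. All implied constants are absolute.

We rely on two classical results. Dilworth's theorem~\cite{Dilworth} says that a finite poset with no antichain of more than $a$ elements is a union of at most $a$ disjoint chains. The other is the crossing lemma for multigraphs.

\begin{lemma}[Sz\'ekely~\cite{Szekely}]\label{lem:szekely}
There is a constant $c>0$ such that every multigraph with $n$ vertices, $e$ edges, and edge multiplicities at most $w$ either has $e\le 5nw$ or has crossing number at least $c\,e^3/(n^2w)$.
\end{lemma}

\subsection{Range Searching in the Semigroup Model}

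Each point carries a weight from a commutative semigroup. A data structure stores linear forms in the weights, called \emph{generators}, which are chosen without knowledge of the weights. It must express the total weight of each range as a sum of generators. Its \emph{space} is the number of generators, and its \emph{cost} is the largest number of generators needed for one range. The time spent locating them is not counted.

A semigroup is \emph{idempotent} if $a+a=a$ for all $a$. It is \emph{faithful} if linear forms with different supports are different functions. Over an idempotent semigroup, a query is answered correctly whenever the supports of the chosen generators have the range as their union. Over a faithful semigroup, this condition is necessary. For the faithful idempotent semigroups, such as $(\mathbb R,\max)$ and $(\{0,1\},\lor)$, the problem is therefore purely combinatorial.

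It will be convenient to normalize the queries.

\begin{definition}[Normal Instance]
A \emph{normal instance of precision $B$} consists of a set $P\subseteq\mathbb Z^2$ with $0\le x_p<W:=2^B$ for all $p\in P$, and a set $H$ of at most $W^2$ lines, such that every gap of a point of $P$ under a line of $H$ is an integer smaller than $W$. The range of $h\in H$ is the set of points below $h$.
\end{definition}

\begin{lemma}\label{lem:normal}
Let $U\ge2$ and $P\subseteq\{0,\dots,U-1\}^2$. The ranges of $P$ can be divided into eight families, each of which is, after an affine change of coordinates, the family of ranges of a normal instance of precision $O(\lg U)$.
\end{lemma}

\section{Range Searching in Terms of Rectifier Networks}\label{sec:networks}

Rectifier networks represent a relation by reachability through auxiliary vertices; see~\cite{JS} for a survey. We need only one layer of auxiliary vertices, and we borrow the terminology of~\cite{PSH}.

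\begin{definition}[Rectifier Network]
Let $\mathcal F$ be a family of subsets of $P$. A \emph{network} has base vertices $P\sqcup\mathcal F$, a set $A$ of auxiliary vertices, and edges from $P$ to $A$ and from $A$ to $\mathcal F$. A \emph{valid walk} is a directed path $(p,a,R)$ with $a\in A$. The network \emph{realizes} $\mathcal F$ if, for all $p\in P$ and $R\in\mathcal F$, there is a valid walk from $p$ to $R$ exactly when $p\in R$. It is \emph{strict} if there is never more than one such walk. Its \emph{cost} is the largest in-degree of a vertex in $\mathcal F$.
\end{definition}

Reading the in-neighborhood of each auxiliary vertex as the support of a generator gives the correspondence in Table~\ref{tab:dictionary}. Strictness can be expensive for general relations~\cite{Find}, and overlapping bicliques have also been used to compress geometric graphs~\cite{ELS}. Those works count edges, whereas we count auxiliary vertices and in-degrees.

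\begin{table}[ht]
\centering
\caption{Data structures and their counterparts in networks}
\label{tab:dictionary}
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\linewidth}{X|X}
\toprule
\textbf{Range searching} & \textbf{Rectifier networks}\\ \midrule
Generator & Auxiliary vertex\\
Number of summands for a range & In-degree of that range\\
A weight is added into an answer & Valid walk\\
Correct over $(\mathbb N,+)$ & Strict network realizing the ranges\\
Correct over idempotent semigroups & Any network realizing the ranges\\
\bottomrule
\end{tabularx}
\end{table}

An auxiliary vertex stands for a biclique between its in-neighbors and its out-neighbors. Once strictness is dropped, one vertex can stand for several bicliques at a time.

\begin{lemma}[Identification]\label{lem:identify}
Suppose a network realizes $\mathcal F$, and let $a_1,\dots,a_r$ be auxiliary vertices with in-neighborhoods $P_i$ and out-neighborhoods $\mathcal F_i$. If $P_i\subseteq R$ whenever $R\in\mathcal F_j$ and $i\ne j$, then identifying $a_1,\dots,a_r$ yields a network that realizes $\mathcal F$ at no greater cost.
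\end{lemma}
\begin{proof}
Every valid walk survives, and no vertex of $\mathcal F$ gains an in-neighbor. A new valid walk joins some $p\in P_i$ to some $R\in\mathcal F_j$ with $i\neq j$, and $p\in R$ by assumption.
\end{proof}

The following example is not needed for the proofs, but it explains why many identifications should be possible.

\begin{example}\label{ex:exact}
Take $n$ points and $n$ lines, and consider their incidences $(p,h)$, of which there may be about $n^{4/3}$. To obtain the successor of $(p,h)$, move right along $h$ to the next point $p'$, and then rotate clockwise about $p'$ to the next line $h'$. Different incidences have different successors, and at most $2n$ incidences have none. The incidences thus split into at most $2n$ sequences. Each sequence traces a concave polygonal chain, so all of its points lie on or under all of its lines. Its incidences can therefore share one auxiliary vertex.
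\end{example}

In range searching, the points are merely close to the lines, and each auxiliary vertex must serve a whole bundle of lines. The next section makes the example robust against both kinds of error.

\section{Networks for Halfplanes}\label{sec:upper}

Until Section~\ref{sec:assembly}, fix a normal instance $(P,H)$ of precision $B$ with $H\neq\emptyset$, and an integer $k\ge1$. Put
\[
\Phi:=1+\frac nk+\Big(\frac{n^2}{k}\Big)^{1/3}.
\]

\subsection{Planks}

A \emph{type} is a pair $(D,t)$ of powers of two with $1\le D\le W$ and $1\le t<W$. There are $O(B^2)$ types. Whenever we work within one type, we \emph{divide all $x$-coordinates by $D$ and all $y$-coordinates by $t$}, and we transform the lines accordingly.

\begin{definition}[Plank]
A \emph{plank} of a given type is a pair $\pi=(u,\lambda)$, where $u\in\mathbb Z$ and $\lambda$ is a line with $\lambda(u),\slope\lambda\in\frac14\mathbb Z$. Its \emph{points}, \emph{users}, and \emph{nearby lines} are, respectively,
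\begin{align*}
P_\pi&:=\{p\in P \mid u\le x_p<u+1,\ \ 0<\lambda(x_p)-y_p<2\},\\
H_\pi&:=\{h\in H \mid 0\le h(u)-\lambda(u)<\tfrac14,\ \ 0\le\slope h-\slope\lambda<\tfrac14\},\\
N_\pi&:=\{h\in H \mid |h(u)-\lambda(u)|\le4,\ \ |\slope h-\slope\lambda|\le4\}.
\end{align*}
The plank is \emph{heavy} if $|N_\pi|\ge|H|/k$, and \emph{light} otherwise. It is \emph{large} if $|P_\pi|\ge n/k$.
\end{definition}

Only finitely many planks are both heavy and large. For each $h\in H$ and $u\in\mathbb Z$, exactly one plank $(u,\lambda)$ has $h$ as a user, and we denote it by $\pi(h,u)$. A point $p\in P$ is \emph{relevant} to $(h,u)$ if $u\le x_p<u+1$ and its gap under $h$ lies in $[1,2)$.

\begin{lemma}\label{lem:biclique}
Every point of $P_\pi$ is below every line of $H_\pi$. Every point relevant to $(h,u)$ belongs to $P_{\pi(h,u)}$.
\end{lemma}
\begin{proof}
A user $h$ of $(u,\lambda)$ satisfies $0\le h-\lambda<\frac12$ on $[u,u+1]$. Both statements follow.
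\end{proof}

\subsection{Few Planks Are Light}

We will store sums only for heavy planks, so we must limit how often a query runs into a light one. Call $(h,u)$ a \emph{light pair} if $\pi(h,u)$ is light and some point is relevant to $(h,u)$.

\begin{lemma}\label{lem:light}
Each type has $O(\Phi\,|H|)$ light pairs.
\end{lemma}
\begin{proof}[Proof sketch]
For each $h$, join the relevant points of its light pairs from left to right. Lightness bounds the multiplicities in the resulting multigraph by $|H|/k$. The paths of two lines with different enough slopes meet $O(1)$ times, and lightness also limits the meetings of nearly parallel paths. Lemma~\ref{lem:szekely} gives the bound. The full proof is in Appendix~\ref{app:upper}.
\end{proof}

\subsection{Identifying Heavy Planks}

A \emph{flag} is a triple $(x,y,\sigma)\in\mathbb R^3$, viewed as a point together with a slope. Write $(x,y,\sigma)\preceq(x',y',\sigma')$ if
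\begin{equation}\label{eq:flag}
x\le x',\qquad \sigma\ge\sigma',\qquad\text{and}\qquad \sigma'(x'-x)\le y'-y\le\sigma(x'-x).
\end{equation}
Informally, a concave arc leads from the first flag to the second. This relation is transitive: given two consecutive instances of~\eqref{eq:flag}, weaken both double inequalities to use the outermost slopes, and add them.

\begin{definition}[Order on Planks]
For a plank $\pi=(u,\lambda)$ with $s=\slope\lambda$, let
\[
\ent(\pi):=(u,\lambda(u),s+\tfrac14),\qquad \ex(\pi):=(u+1,\lambda(u+1),s).
\]
For planks of the same type, write $\pi\prec\pi'$ if $\ex(\pi)\preceq\ent(\pi')$.
\end{definition}

Since $\ent(\pi)\preceq\ex(\pi)$, the relation $\prec$ is transitive. It strictly increases $u$, so it is a strict partial order. Let $\lambda^+$ denote the line through $(u,\lambda(u))$ with slope $s+\frac14$. Unwinding the definition, $(u,\lambda)\prec(u',\lambda')$ means that
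\begin{equation}\label{eq:order}
u+1\le u',\quad \slope\lambda\ge\slope\lambda'+\tfrac14,\quad \lambda'(u')\le\lambda(u'),\quad \lambda(u+1)\le\lambda'^{+}(u+1).
\end{equation}

\begin{lemma}\label{lem:compatible}
If $\pi\prec\pi'$, then every point of $P_{\pi'}$ is below every line of $H_\pi$, and every point of $P_\pi$ is below every line of $H_{\pi'}$.
\end{lemma}
\begin{proof}
Write $\pi=(u,\lambda)$ and $\pi'=(u',\lambda')$, and let $h\in H_\pi$ and $h'\in H_{\pi'}$. By~\eqref{eq:order} and the definition of users, we have $\lambda'\le\lambda\le h$ on $[u',\infty)$, and $\lambda\le\lambda'^+\le h'$ on $(-\infty,u+1]$. The points of $P_{\pi'}$ are below $\lambda'$ and have $x\ge u'$. The points of $P_\pi$ are below $\lambda$ and have $x<u+1$.
\end{proof}

The planks of a chain can thus share one auxiliary vertex. The next lemma, which is the core of the argument, guarantees that few chains are needed.

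\begin{lemma}\label{lem:antichain}
Among the heavy, large planks of one type, every antichain has $O(Bk)$ elements.
\end{lemma}
\begin{proof}[Proof sketch]
By sampling, we can represent a constant fraction of the antichain using $k$ points and $k$ lines. If the antichain is too large, we can imitate Example~\ref{ex:exact}: slide along a line, rotate about a point, slide, rotate, and slide once more. The first and last planks are comparable provided that the middle slide is the longest, because the two rotations then outweigh all errors. We arrange this by grouping the planks according to the distance to their neighbors, at the price of a factor $B$. The full proof is in Appendix~\ref{app:upper}.
\end{proof}

\subsection{Upper Bound}\label{sec:assembly}

\begin{proposition}\label{prop:main}
For every integer $k\ge1$, the ranges of a normal instance of precision $B$ are realized by a network with $O(n+B^4k)$ auxiliary vertices and cost $O\big(B^2(1+n/k)\,\Phi\big)$.
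\end{proposition}
\begin{proof}
For each $p\in P$, create two auxiliary vertices. One has in-neighborhood $\{p\}$. The other has as its in-neighborhood the \emph{column prefix} $\{q\in P\mid x_q=x_p,\ y_q\le y_p\}$. We show how to serve at least half of the lines of $H$, within the stated cost, using $O(B^3k)$ further vertices. We then repeat the construction with $H$ replaced by the remaining lines. As $|H|\le W^2$, there are at most $2B+1$ rounds, and the proposition follows.

\emph{Bicliques.} For each heavy, large plank $\pi$ of each type, create an auxiliary vertex with in-neighborhood $P_\pi$. For each $h\in H$ and each power of two $t<W$, run the following procedure, starting from $D=W$ and $u=0$. All notions refer to the type $(D,t)$, and $\pi=\pi(h,u)$.
\begin{enumerate}
\item If no point is relevant to $(h,u)$, stop.
\item Otherwise, if $\pi$ is heavy, join its vertex to $h$ when $\pi$ is large, and join the singletons of $P_\pi$ to $h$ when it is not. Then stop.
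\item Otherwise, $(h,u)$ is a light pair. If $D=1$, all relevant points lie in one column; join the column prefix of the highest one to $h$. If $D>1$, recurse on $(D/2,2u)$ and $(D/2,2u+1)$.
\end{enumerate}
By Lemma~\ref{lem:biclique}, every valid walk to $h$ starts at a point below $h$. Conversely, a point below $h$ has its original gap in $[t,2t)$ for some $t$. The procedure for this $t$ follows the dyadic intervals containing the point until it creates a valid walk from the point to $h$.

\emph{Cost.} Each call adds at most $1+n/k$ edges into $h$. For fixed $h$ and $t$, the number of calls is at most one plus twice the number of light pairs encountered. Summing Lemma~\ref{lem:light} over the $O(B^2)$ types, the average in-degree of a line is $O(B^2(1+n/k)\Phi)$. At least half of the lines have at most twice the average in-degree, and we keep the edges into these lines only.

\emph{Identification.} By Lemma~\ref{lem:antichain} and Dilworth's theorem, the heavy, large planks of each type split into $O(Bk)$ chains. The out-neighbors of the vertex of $\pi$ are users of $\pi$. Hence Lemmas~\ref{lem:compatible} and~\ref{lem:identify} allow us to identify the vertices in each chain. Over all types, $O(B^3k)$ vertices remain.
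\end{proof}

\begin{theorem}[Formal version of Theorem~\ref{thm:informal-upper}]\label{thm:upper}
Let $U\ge2$, let $P\subseteq\{0,\dots,U-1\}^2$ have $n$ points, and let $n\le m\le n^2$. The halfplane ranges of $P$ are realized by a network with $O(m)$ auxiliary vertices and cost $O\big((\lg U)^{10}\,n^{2/3}/m^{1/3}\big)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:normal}, it suffices to treat a normal instance of precision $B=O(\lg U)$. Let $\rho=(n^2/m)^{1/3}\ge1$. If $m<B^4$, the $n$ singletons give cost at most $n<B^4$. Otherwise, apply Proposition~\ref{prop:main} with $k=\lfloor m/B^4\rfloor\ge m/(2B^4)$. The network has $O(m)$ auxiliary vertices. We have $n/k\le2B^4$ and $\Phi=O(B^4\rho)$, so its cost is $O(B^{10}\rho)$.
\end{proof}

Taking $k=n$ instead gives $O(n\lg^4U)$ auxiliary vertices and cost $O(n^{1/3}\lg^2U)$.

\section{Lower Bound on a Grid}\label{sec:lower}

The exponents in the next theorem are those of~\cite{AMX}. Our instance is the point--line configuration of Elekes~\cite{Elekes}.

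\begin{theorem}[Formal version of Theorem~\ref{thm:informal-lower}]\label{thm:lower}
For $n\le m\le n^2$, there is a set of $n$ points in $\{0,\dots,2n\}^2$ such that every network that realizes its halfplane ranges with at most $m$ auxiliary vertices has cost at least $\frac1{16}\,n^{2/3}/m^{1/3}$.
\end{theorem}
\begin{proof}
Let $\rho=(n^2/m)^{1/3}$. The cost is always at least $1$, so assume $\rho\ge4$. Put $X=\lfloor\rho/4\rfloor\ge\rho/8$ and $S=\lceil\sqrt{2m/X}\,\rceil$. The grid $\{0,\dots,X-1\}\times\{0,\dots,2SX-1\}$ has $2SX^2\le4\sqrt{2m}\,X^{3/2}\le n$ points. Pad it to $n$ points by extending the column $x=0$ upward. Consider the closed lower halfplanes of the lines $y=ax+b$ with integers $0\le a<S$ and $0\le b<SX$. There are $S^2X\ge2m$ such lines, and each passes through exactly $X$ of the points.

Let $K$ be the in-neighborhood of an auxiliary vertex. Suppose that $K$ lies in the halfplane of one of our lines $h$ and that $|K\cap h|\ge2$. Then $h$ contains an edge of the upper convex hull of $K$, whose horizontal length is at least $|K\cap h|-1$. Different lines give different edges. The sum of $|K\cap h|-1$ over all such $h$ is therefore less than $X$.

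Suppose the network has cost $Q$. The $X$ points on a line $h$ are covered by at most $Q$ sets $K$ contained in its halfplane, so these sets satisfy $\sum_K\max\{|K\cap h|-1,0\}\ge X-Q$. Summing over all lines gives $S^2X\,(X-Q)\le mX$. Thus $Q\ge X/2\ge\rho/16$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the space--cost trade-off for halfplanes over faithful idempotent semigroups, up to a factor polynomial in the bit length of the input. With linear space, halfplanes are polynomially easier than triangles on every input of moderate precision. The two proofs reflect the same geometric fact: a stored set is useful to the queries that nearly touch its upper hull. The lower bound limits how many queries one hull can help, and Lemma~\ref{lem:antichain} supplies hulls that come close to this limit.

The saving is due to Lemma~\ref{lem:identify}, an operation that has no counterpart among the biclique reductions of~\cite{PSH}, since those always preserve strictness. After an identification, a query receives many points along walks that it does not need. Idempotence makes these extra walks harmless.

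\subparagraph*{Future directions.} Three questions remain open. First, our bounds depend on the precision, because we treat each type separately and group planks by scale in Lemma~\ref{lem:antichain}. Some order types need exponentially many bits~\cite{GPS}, so rounding does not remove this dependence, and the case of arbitrary real coordinates requires a new idea. Second, in dimension $d\ge3$ the lower bound of~\cite{AMX} is $\widetilde\Omega(n^{1-1/(d+1)}/m^{1/(d+1)})$. Matching it by our approach would mean arranging planks along concave hypersurfaces, for which we have no analogue of the order $\prec$. Finally, the arithmetic model does not charge for locating generators. We do not know whether a query can find its $\widetilde O(n^{1/3})$ generators in comparable time using near-linear memory.

\appendix

\section{Proofs from Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
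After applying one of the eight symmetries of the square grid, a range has the form $R=\{p\mid y_p\le ax_p+b\}$ with $0\le a\le1$. Raise $b$ slightly, so that no point lies on the line. We can then perturb $a$, without changing $R$, into an open interval $J\subseteq[0,1]$ between two consecutive fractions with denominators less than $U$. No two points have the same value of $y-ax$ for any $a\in J$. The order of the points by this value is therefore constant on $J$, and $R$ is an initial segment of it.

The interval $J$ is longer than $1/U^2$, so it contains $j/U^2$ for some integer $0<j<U^2$. Multiply all $y$-coordinates by $U^2$. In the new coordinates, let
\[
h(x)=jx+1+\max_{p\in R}\,(y_p-jx_p).
\]
All gaps under $h$ are integers smaller than $2U^3$, and the points with positive gap are exactly those of $R$. There are fewer than $U^2$ possible slopes and at most $2U^3$ possible intercepts. We may thus take $W$ to be the least power of two that is at least $2U^3$.
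\end{proof}

\section{Proofs from Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Let $w=|H|/k$. At least half of the light pairs $(h,u)$ have the same parity of $u$. Keep only these, and let $F$ be their number. For each of them, fix a relevant point $p(h,u)$. For each $h\in H$, join its points $p(h,u)$ from left to right by straight segments, forming a path $\Gamma_h$. Consecutive vertices of $\Gamma_h$ differ by more than $1$ in $x$-coordinate, and every point on $\Gamma_h$ has gap in $[1,2)$ under $h$. Together, the paths form a multigraph on $P$ with $e\ge F-|H|$ edges.

\subparagraph*{Multiplicities.} Suppose an edge of $\Gamma_h$ with endpoint $p(h,u)$ also belongs to $\Gamma_g$. Then $|g-h|<1$ at both of its endpoints, so $|\slope g-\slope h|<2$ and $|g(u)-h(u)|<3$. As $h$ is a user of $\pi(h,u)$, it follows that $g\in N_{\pi(h,u)}$. This plank is light, so the edge has multiplicity less than $w$.

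\subparagraph*{Crossings.} For distinct $g,h\in H$, let $Z$ be the closed interval of those $x\in[0,W]$ with $|g(x)-h(x)|\le1$. The paths $\Gamma_g$ and $\Gamma_h$ can meet only over $Z$. Let $v(h,g)$ be the number of vertices of $\Gamma_h$ over $Z$.

Consider an edge of $\Gamma_g$ and an edge of $\Gamma_h$ that intersect as closed segments, and let $\xi$ be the leftmost point of $Z$ in both of their projections to the $x$-axis. Either $\xi$ is the left end of $Z$, or it is the left end of one of the two projections. Each $x$ lies in the projections of at most two edges of each path. The number of intersecting pairs is therefore at most
\[
4+2v(h,g)+2v(g,h).
\]
If $|\slope g-\slope h|>1$, then $Z$ has length less than $2$, so $v(h,g),v(g,h)\le2$. Otherwise, each vertex $p(h,u)$ counted by $v(h,g)$ satisfies $|g(u)-h(u)|\le2$, which gives $g\in N_{\pi(h,u)}$. Each of the $F$ vertices is counted in this second way for fewer than $w$ lines $g$. In total, at most $6|H|^2+2wF$ pairs of edges from different paths intersect.

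Now perturb the points slightly into general position, and draw parallel edges side by side. Disjoint segments stay disjoint, edges with a common endpoint do not cross, and any other two edges cross at most once. The crossing number of the multigraph is thus at most $6|H|^2+2wF$.

\subparagraph*{Counting the pairs.} If $F\le2|H|$, we are done. Otherwise $e\ge F/2$, and Lemma~\ref{lem:szekely} gives $F\le10nw$ or $F^3=O\big(n^2w(|H|^2+wF)\big)$. In either case,
\[
F=O\big(nw+(n^2w|H|^2)^{1/3}\big)=O(\Phi\,|H|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:antichain}]
Let $\mathcal A$ be an antichain of heavy, large planks of one type.

\subparagraph*{Representatives.} Sample $k$ points from $P$ and $k$ lines from $H$, uniformly and independently. For each $\pi\in\mathcal A$, the samples meet both $P_\pi$ and $N_\pi$ with probability at least $(1-(1-1/k)^k)^2>1/3$. Fix samples for which this happens for at least a third of $\mathcal A$. Give each such plank a sampled \emph{representative point} in $P_\pi$ and a sampled \emph{representative line} in $N_\pi$. If $\pi=(u,\lambda)$ has representatives $p$ and $\ell$, then
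\begin{equation}\label{eq:rep}
|\ell-\lambda|\le8\ \text{ on }[u,u+1],\qquad\text{and hence}\qquad|\ell(x_p)-y_p|\le10.
\end{equation}

Color these planks by the residues of $u$, $\lambda(u)$, and $\slope\lambda$ modulo $32$. There are $O(1)$ colors, so it suffices to bound the size of one color class $\mathcal A'$. Distinct planks of $\mathcal A'$ have the following two properties.
\begin{enumerate}
\item[(i)] If they have the same representative line, their values of $u$ differ by at least $32$. Indeed, if these values were equal, then their slopes and their heights $\lambda(u)$ would differ by at most $8$, and the planks would coincide.
\item[(ii)] If they have the same representative point, they have the same $u$, and their slopes differ by at least $32$. Indeed, if the slopes were equal, then the heights would differ by less than $2$, and the planks would again coincide.
\end{enumerate}

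\subparagraph*{Pruning.} Order the planks of $\mathcal A'$ on each representative line by $u$. At most $2k$ planks are first or last on their line. For any other plank $\pi$, let $M(\pi)$ be the larger of the distances, in $u$, to its predecessor and its successor. Then $32\le M(\pi)<W$. For $j<B$, let $\mathcal A_j$ consist of the planks with $2^j\le M(\pi)<2^{j+1}$. We claim that $|\mathcal A_j|\le7k$. This gives $|\mathcal A'|\le2k+7Bk$ and proves the lemma.

Suppose $|\mathcal A_j|>7k$. For each representative point, discard the planks of $\mathcal A_j$ with the largest and the smallest slope among those it represents. More than $5k$ planks remain, so some line $\ell_2$ represents at least six of them. Let $\pi_2$ be the leftmost and $\pi_3$ the rightmost of these, and write $\pi_i=(u_i,\lambda_i)$ from now on. Each of the four or more remaining planks in between is an endpoint of an interval of length at least $2^j$ between consecutive planks of $\mathcal A'$ on $\ell_2$. These intervals lie within $[u_2,u_3]$, and at least two of them are distinct. Hence
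\[
X:=u_3-u_2\ge2^{j+1}.
\]

Let $p$ and $q$ be the representative points of $\pi_2$ and $\pi_3$. Since neither plank was discarded, there is $\pi_1\in\mathcal A_j$ represented by $p$ with a larger slope than $\pi_2$, and there is $\pi_4\in\mathcal A_j$ represented by $q$ with a smaller slope than $\pi_3$. Let $\ell_1$ and $\ell_3$ be the representative lines of $\pi_1$ and $\pi_4$. Finally, let $\pi_0$ be the predecessor of $\pi_1$ on $\ell_1$, and let $\pi_5$ be the successor of $\pi_4$ on $\ell_3$. We have $u_1=u_2$ and $u_3=u_4$. Since $M(\pi_1),M(\pi_4)<2^{j+1}$, property (i) gives
\begin{equation}\label{eq:lengths}
32\le u_1-u_0\le X,\qquad 32\le u_5-u_4\le X,\qquad u_5-u_0\le3X.
\end{equation}

\subparagraph*{A comparable pair.} We verify the four conditions in~\eqref{eq:order} for $\pi_0$ and $\pi_5$. The first follows from~\eqref{eq:lengths}. The slope of a representative line is within $4$ of the slope of its plank, so (ii) and~\eqref{eq:rep} give
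\begin{equation}\label{eq:turns}
\begin{aligned}
\slope(\ell_1-\ell_2)&\ge24, &\qquad |(\ell_1-\ell_2)(x_p)|&\le20,\\
\slope(\ell_2-\ell_3)&\ge24, & |(\ell_2-\ell_3)(x_q)|&\le20.
\end{aligned}
\end{equation}
In particular, $\slope\lambda_0-\slope\lambda_5\ge48-8$, which is the second condition.

For the third condition, note that $u_5-x_p\ge X$ and $u_5\ge x_q$. By~\eqref{eq:turns}, we get $\ell_1(u_5)-\ell_3(u_5)\ge24X-40$. Since $\ell_1\in N_{\pi_0}$ and $\ell_3\in N_{\pi_5}$,
\[
\lambda_0(u_5)\ge\ell_1(u_5)-4-4\cdot3X
\qquad\text{and}\qquad
\lambda_5(u_5)\le\ell_3(u_5)+4.
\]
Thus $\lambda_0(u_5)-\lambda_5(u_5)\ge12X-48>0$, as $X\ge32$.

For the fourth condition, let $\xi=u_0+1$, and note that $\xi\le x_p$ and $x_q-\xi\ge X$. By~\eqref{eq:turns}, we get $\ell_3(\xi)-\ell_1(\xi)\ge24X-40$. The slope of $\lambda_5^+$ is within $4+\frac14$ of the slope of $\ell_3$, and $u_5-\xi\le3X$. Therefore
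\[
\lambda_5^+(\xi)\ge\ell_3(\xi)-4-13X,
\qquad\text{while}\qquad
\lambda_0(\xi)\le\ell_1(\xi)+8
\]
by~\eqref{eq:rep}. Thus $\lambda_5^+(\xi)-\lambda_0(\xi)\ge11X-52>0$.

We conclude that $\pi_0\prec\pi_5$, which is impossible because both planks belong to the antichain $\mathcal A$.
\end{proof}

\end{document}
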